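# Approximating the Homotopic Fréchet Distance in a Polygon with Holes in Near-Quadratic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The homotopic Fréchet distance compares two curves among obstacles, using a leash that has to move continuously. Chambers *et al.* (2010) compute it in $O(N^9\log N)$ time, where $N$ counts the vertices of the curves and the obstacles. We know of no faster algorithm, exact or approximate.

We give a deterministic $(1+\varepsilon)$-approximation algorithm that runs in $N^2(\varepsilon^{-1}\log N)^{O(1)}$ time for arbitrary polygonal curves in a polygon with holes. The exponent $2$ is conditionally optimal, even without holes. The algorithm measures a leash by counting the chords it crosses. The count is a sum of two one-dimensional functions, except at about $N^2$ places in all homotopy classes together. We also give an exact algorithm that runs in $O(N^7\log N)$ time. Finally, we show that the discrete version of the problem is strongly NP-hard on a polyhedral disk.

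## 1 Introduction

Two walkers traverse curves $R$ and $B$ without backing up, holding the ends of a leash. The Fréchet distance is the length of the shortest leash that suffices. For polygonal curves with $N$ vertices, Alt and Godau [1] compute it in $O(N^2\log N)$ time. An $O(N^{2-c})$-time algorithm with constant $c>0$ would give an exponential speed-up for CNF satisfiability [3], even if it only approximates within a constant factor below three [5]. Larger constant factors can be achieved in strongly subquadratic time [8, 16, 17].

If the leash has to stay inside a simple polygon, near-quadratic time still suffices [9]. When the two curves bound the polygon, Efrat *et al.* [11] gave a $2$-approximation in near-linear time. Van der Horst, van Kreveld, Ophelders and Speckmann [15] improved the factor to $1+\varepsilon$ by reducing parts of the problem to separated one-dimensional curves. In a simple polygon, the shortest leash between two points is unique and moves continuously with them.

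This fails once the polygon has holes. The leash cannot jump over a hole, so an algorithm must also choose how it winds between them. Chambers *et al.* [6] introduced the resulting *homotopic Fréchet distance*. They list $O(N^6)$ homotopy classes and spend $O(N^3\log N)$ time on each. To our knowledge, their $O(N^9\log N)$ bound has not been improved, even approximately.

Less is known on curved surfaces. For curves on the boundary of a triangulated disk, there is an $O(\log N)$-approximation algorithm [12], and the graph version of the problem is in NP [7].

**Organization and results.** We approximate the homotopic Fréchet distance within a factor $1+\varepsilon$ in near-quadratic time (Theorem 1). The curves may cross themselves and each other. Section 2 outlines the algorithm, Section 3 gives the details, and Section 4 supplies its data structure.

The appendices contain two further results. Appendix A gives an exact $O(N^7\log N)$-time algorithm. Appendix B proves strong NP-hardness on polyhedral disks when the walkers may pause only at vertices.

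**Preliminaries.** Let $P$ be a closed polygon with holes, with $k$ vertices. Obstacles in the plane are covered by adding a bounding box. Let $R\colon[1,n]\to P$ and $B\colon[1,m]\to P$ be polygonal curves with vertices at the integers, and put $N=n+m+k$. We use a real RAM with square roots and the floor function.

A *matching* is a monotone path $(x(t),y(t))$ from $(1,1)$ to $(n,m)$. A *leash map* consists of a matching and a continuous family of paths in $P$ from $R(x(t))$ to $B(y(t))$. Its cost is the largest length of these paths. The homotopic Fréchet distance $\delta^*$ is the infimum of the cost.

Let $\tilde P$ be the universal cover of $P$, with geodesic distance $d$. It is a CAT(0) space (see [2, 6, 13]). Geodesics are unique and vary continuously, lifted line segments are geodesics, and balls are convex. Here a set is *convex* if it contains the geodesic between any two of its points.

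Fix a lift $\tilde R$ of $R$. A *class* is a choice of a lift $\tilde B$ of $B$. For a class, put $D(x,y)=d(\tilde R(x),\tilde B(y))$. This function is convex on every *cell* $[i,i+1]\times[j,j+1]$. The *cost of the class* is the minimum, over all matchings, of the maximum of $D$ on the matching. Then $\delta^*$ is the infimum of the costs of the classes [6].

We call a quantity *small* if it is at most $(\varepsilon^{-1}\log N)^{O(1)}$. We assume that $\varepsilon$ is below a suitable absolute constant. All constants hidden in $O(\varepsilon)$ are absolute.

## 2 Algorithmic outline

**Theorem 1.** *We can compute a $(1+\varepsilon)$-approximation of $\delta^*$ deterministically in $N^2(\varepsilon^{-1}\log N)^{O(1)}$ time.*

For convex $P$ the problem is the ordinary Fréchet distance, so the lower bounds of [3, 5] apply to the exponent $2$.

Section 3.5 reduces the theorem to a small number of approximate decisions. For each decision we scale the input so that the threshold is $1$.

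**The approximate decision algorithm.** A single class can already require quadratic time, so we have to bound the work over all classes together.

By Crofton's formula, the length of a path is proportional to the average number of lines it crosses. We discretize this formula in $\tilde P$, using a sparse family of lifted chords. The resulting count has the form $f(x)+g(y)$ on a rectangle of the parameter space, unless both subcurves cross the same chord. We call such an event a *portal*. A portal determines its class, so the number of relevant portals over all classes is near-quadratic.

In a rectangle without portals, the problem is one between separated one-dimensional curves. It can be solved by greedily advancing to prefix minima, as in [4, 15], and our rounding makes the number of advances small.

We slide a portal-free window along an unknown optimal matching, and choose a canonical minimum in each window. These minima advance monotonically, and each can be found from an adjacent portal. This gives a graph of near-quadratic size that contains a good matching. Classes without any portal are handled by routing the leash through fixed points, similar to the anchors of [15].

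## 3 Approximate homotopic Fréchet distance

### 3.1 Walls and portals

Let $h=\lceil1/\varepsilon\rceil$. Choose $h$ unit vectors spaced at angles $\pi/h$, rotated so that none is perpendicular to a line through two input vertices. For such a vector $u$, a *chord* is a maximal segment in $P$ perpendicular to $u$. A *wall* is a lift of a chord.

The chords through the vertices of $P$ cut it into $O(k)$ trapezoids. Contracting every chord to a point gives a graph $\Gamma_u$ with one edge per trapezoid. The length of that edge is the width of the trapezoid in direction $u$. The contraction is a homotopy equivalence. Contracting the walls of $\tilde P$ gives the universal cover of $\Gamma_u$, a tree $T_u$.

Root $T_u$ at the image of $\tilde R(1)$. Every point $w\in T_u$ whose depth is a positive multiple of $\varepsilon$ defines a *red half*: the set of points of $\tilde P$ that map to $w$ or to a descendant of $w$. We call $w$ the wall of this half. *Blue halves* are defined in the same way, with the root at $\tilde B(1)$.

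A half *splits* a set if it contains some, but not all, of its points. With $\kappa=\pi\varepsilon/(2h)$, and counting over all $h$ directions, define
$$F(a,b)=\kappa\cdot\#\{\text{red halves that split }\{a,b\}\}.$$
Define $G(a,b)$ in the same way from the blue halves.

**Lemma 2.**

1. *Every half and its complement are convex. A connected set that is split by a half meets its wall.*
2. *Both $F(a,b)$ and $G(a,b)$ differ from $d(a,b)$ by $O(\varepsilon)(1+d(a,b))$.*
3. *A geodesic of length $\ell$ is split by $O(h(1+\ell/\varepsilon))$ halves.*

*Proof.* Walls are convex, so a geodesic $\gamma$ meets each wall in a connected set. Its image in $T_u$ is therefore a path without backtracking. A half and its complement are preimages of connected subsets of $T_u$, which gives (1).

The image of $\gamma$ has length $\ell_u=\int|\langle\gamma',u\rangle|$. Suppose its ends have depths $d_1,d_2$ and its highest point has depth $d_0$. The number of halves of this direction and color that split $\gamma$ is
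$$\lfloor d_1/\varepsilon\rfloor+\lfloor d_2/\varepsilon\rfloor-2\lfloor d_0/\varepsilon\rfloor=\ell_u/\varepsilon\pm2.$$
This gives (3). For a unit vector $v$, the sum $\frac{\pi}{2h}\sum_u|\langle v,u\rangle|$ is a Riemann sum for $\frac12\int_0^\pi|\cos\phi|\,d\phi=1$, with error $O(1/h)$. Summing the counts over $u$ gives (2). ∎

Divide each edge of length $\ell$ of the two curves into $\lceil\ell/\varepsilon\rceil$ equal *steps*. The ends of the steps are *samples*. We represent samples implicitly, since a long edge may have many. Any disk of constant radius contains $O(1/\varepsilon)$ samples of a given edge.

Pairs of samples form a grid in the parameter space, and we write $F(x,y)$ for $F(\tilde R(x),\tilde B(y))$, and likewise for $G$. A *portal* of a class is a square of this grid whose two steps are split by a common half, red or blue.

**Lemma 3.** *On a grid rectangle without portals,*
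$$F(x,y)+F(x',y')=F(x,y')+F(x',y),$$
*and the same identity holds for $G$.*

*Proof.* Fix a half. Either it does not split the samples of $\tilde R$ in the rectangle, or it does not split those of $\tilde B$. Its contribution thus depends on only one coordinate. ∎

Suppose a class has cost at most $1$. Rounding an optimal matching gives a monotone grid path $p_0,\dots,p_T$ from $(1,1)$ to $(n,m)$, with single horizontal and vertical steps, on which $D\le1+3\varepsilon$. We call this path a *witness*. Fix $\lambda_0,\lambda=1+O(\varepsilon)$ such that:

- $F,G\le\lambda_0$ on every witness;
- if one of $F,G$ is at most $\lambda_0$ at a point, then both are at most $\lambda$ there.

Let $Q[s,t]$ be the grid rectangle spanned by $p_s$ and $p_t$. The witness meets each of its rows and columns. If $Q[s,t]$ has no portal, Lemma 3 therefore gives
$$F,G\le2\lambda_0\le3\quad\text{on }Q[s,t].\tag{1}$$

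Every class that we store is described by a path from $R(1)$ to $B(1)$ that follows $R$, then at most two chords, and then $B$ backwards. Section 4 shows how to compare such classes and evaluate $F$ and $G$ in small time.

It also supports *exit queries*. Such a query takes a class, a grid point $(x,y)$ and an interval $J\subseteq[0,4]$. It returns the nearest sample $x'\ge x$, or the nearest sample $x'\le x$, with $F(x',y)\notin J$, if there is one. Symmetric queries search a column using $G$. Exit queries take small time each, plus a total of $N^2$ times a small factor.

### 3.2 Centers of rectangles

Let $Q=X\times Y$ be a grid rectangle without portals. By Lemma 3, the set $M\subseteq X$ of minimizers of $F(\cdot,y)$ is the same for every $y\in Y$. We need to break ties consistently.

Among the integers from $\lfloor\min M\rfloor$ to $\lfloor\max M\rfloor$, let $i^*$ be the unique one divisible by the largest power of two. Let $x^*$ be the first element of $M$ with $x^*\ge i^*$. Define $y^*$ in the same way from $G$. The *center* of $Q$ is $c(Q)=(x^*,y^*)$. We compare grid points coordinatewise.

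**Lemma 4.** *If $s\le t$ and $Q[s,t+1]$ has no portal, then*
$$c(Q[s,t])\le c(Q[s,t+1])\le c(Q[s+1,t+1]).$$
*Moreover, $F\le\lambda$ at each of these centers.*

*Proof.* We consider $x^*$, since $y^*$ is symmetric. Adding or removing a row does not change $M$.

Adding a column on the right leaves $M$ unchanged, appends that column to $M$, or replaces $M$ by that column. In no case does $i^*$ or $x^*$ decrease.

Now remove the leftmost column. If it was the only element of $M$, then it was $x^*$, and the new $x^*$ is larger. Otherwise $M$ loses at most its first element. The interval that defines $i^*$ then shrinks from the left, so again neither $i^*$ nor $x^*$ decreases.

Finally, the witness has a point $(x^*,y)$ in the rectangle, and $G(x^*,y^*)\le G(x^*,y)\le\lambda_0$. Hence $F(x^*,y^*)\le\lambda$. ∎

The next lemma finds the center without knowing the rectangle.

**Lemma 5.** *For a class and a grid point $z$, a small number of exit queries and small additional time yield a small set $\mathcal N(z)$ with the following property. It contains $c(Q)$ for every rectangle $Q\ni z$ that has no portal and on which $F,G\le3$.*

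*Proof.* Let $z=(x,y)$. We list candidates for $x^*$, do the same for $y^*$, and take the product.

Try every multiple $\ell\in[0,3]$ of $\kappa$ as the minimum of $F(\cdot,y)$ on $Q$. Ask exit queries from $z$ to the left and to the right, with $J=(\ell,4]$. For the correct $\ell$, one of the answers is some $x_1\in M$.

Round $\lfloor x_1\rfloor$ up and down to multiples of each power of two. One of these $O(\log N)$ integers is $i^*$, because $i^*$ is the only multiple of its power of two in the defining interval.

For each candidate $i^*$, list the $O(1/\varepsilon)$ samples in $[i^*,i^*+1)$ within Euclidean distance $4$ of $B(y)$. Also list the answer to the exit query to the right of $(i^*+1,y)$ with $J=(\ell,4]$. If $x^*<i^*+1$, it is among the former. Otherwise $i^*+1$ is a column of $Q$, and the query returns $x^*$. ∎

To connect two grid points $\sigma\le\sigma'=(x',y')$ we use a *forward descent* from $\sigma$. At the current point $(x,y)$ with $x\ne x'$, let $x^+$ be the first sample in $(x,x']$ with $F(x^+,y)<F(x,y)$. If there is none, let $x^+=x'$. The move to $(x^+,y)$ is allowed if $F(\cdot,y)\le\lambda$ on $[x,x^+]$. One exit query finds and tests this move. Vertical moves are defined in the same way from $G$.

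The descent makes any allowed move, at most $6/\kappa+2$ times. It succeeds if it reaches $\sigma'$. A *backward descent* from $\sigma'$ to $\sigma$ is the mirror image. A successful descent gives a monotone path with $D\le1+O(\varepsilon)$, whether or not it passes portals.

**Lemma 6.** *Let $s\le r\le t$, and suppose $Q=Q[s,t]$ has no portal. The forward descent from $c(Q[s,r])$ to $c(Q)$ succeeds. So does the backward descent from $c(Q[r,t])$ to $c(Q)$.*

*Proof.* We prove the first statement. The two points are correctly ordered by Lemma 4. By Lemma 3, $F$ orders the columns of $Q$ in the same way in every row, and $G$ orders its rows in the same way in every column.

Throughout the descent, the current column $x$ minimizes $F$ among the columns of $Q$ up to $x$. The corresponding statement holds for the current row $y$ and $G$. This is true initially and is preserved by every move.

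Suppose that neither coordinate has reached its target, and let $x^+,y^+$ be the ends of the two candidate moves. By symmetry, assume that the witness reaches column $x^+$ before row $y^+$. Then it visits each column $\hat x\in[x,x^+]$ in some row $\hat y<y^+$ of $Q$. By the invariant and the choice of $y^+$,
$$G(\hat x,y)\le G(\hat x,\hat y)\le\lambda_0.$$
Thus the horizontal move is allowed. If $y$ has reached its target, it minimizes $G$ over all rows of $Q$, and the same inequality holds. The case where $x$ has reached its target is symmetric.

Each move either reaches its target coordinate or lowers the corresponding one-dimensional function by at least $\kappa$. By (1), the limit on the number of moves suffices. ∎

Every move is compared directly with the witness, so errors do not accumulate.

### 3.3 Classes with portals

A sample is *deep* if it is farther than $10$ from both ends of its edge. A *seed* is a class together with a grid point. Our seeds include every corner $(x,y)$ of a portal such that $F(x,y)\le3$ and $x,y$ are not both deep.

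We list a superset of these, of size $O(N^2/\varepsilon^3)$. There are $O(N/\varepsilon)$ samples that are not deep. Each is within Euclidean distance $4$ of $O(N/\varepsilon)$ samples of the other curve. For each resulting pair, consider the at most four pairs of incident steps. The step of $\tilde R$ is split by $O(h)$ red halves, and these do not depend on the class. If one of them also splits the step of $\tilde B$, then its wall meets both steps. This determines the class. Blue halves are symmetric.

We build a directed graph whose nodes are pairs of a class and a grid point. Equal nodes are identified by sorting. There are two kinds of arcs.

1. For each seed $z$, create nodes for $\mathcal N(z)\cup\{(1,1),(n,m)\}$ in its class. For each pair $\sigma\le\sigma'$ of these nodes, add an arc if the forward or the backward descent between them succeeds.
2. For each class and cell, consider the existing nodes in that cell with $F\le\lambda$ and with a coordinate within distance $20$ of an end of its edge. There are $O(1/\varepsilon^2)$ such nodes. Add an arc for every pair $\sigma\le\sigma'$ among them.

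We accept if $(n,m)$ is reachable from $(1,1)$ in some class. Building and searching the graph takes $N^2$ times a small factor.

**Lemma 7.** *If we accept, then $\delta^*\le1+O(\varepsilon)$. We do accept if some class of cost at most $1$ has a portal, or has $(1,1)$ as a seed.*

*Proof.* Every arc gives a monotone path with $D\le1+O(\varepsilon)$. For the second kind, this follows from convexity in a cell. This proves the first statement.

For the second, take a witness and slide a window along it. Start with $s=t=0$. While $t<T$, increase $t$ if $Q[s,t+1]$ has no portal, and increase $s$ otherwise. When $t=T$, increase $s$ to $T$. No window has a portal, and their centers advance monotonically by Lemma 4.

Let $L_1,\dots,L_r$ be the windows at the ends of the growing phases. Let $S_1,\dots,S_r$ be those at the ends of the shrinking phases, and put $S_0=\{p_0\}$. Then $S_r=\{p_T\}$. The window $S_{i-1}$ is spanned by an initial part of the witness in $L_i$, and $S_i$ by a final part. By Lemma 6, descents connect consecutive points of
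$$c(S_0),\ c(L_1),\ c(S_1),\ \dots,\ c(L_r),\ c(S_r).$$

If the class has no portal, then $r=1$. By Lemma 5, the seed $(1,1)$ supplies both arcs.

Otherwise $r>1$. Consider $S_i=Q[s,t]$ with $0<i<r$. The rectangle $Q[s-1,t+1]$ has a portal, but $Q[s-1,t]$ and $Q[s,t+1]$ have none. This portal is therefore a corner square, and one of its corners $z_i$ belongs to $S_i$. By (1), $F(z_i)\le3$.

Call $i$ *good* if the coordinates of $z_i$ are not both deep. Then $z_i$ is a seed. It lies in $L_i$, $S_i$ and $L_{i+1}$, so the graph contains
$$c(L_i)\to c(S_i)\to c(L_{i+1}).$$

By (1), any two samples of the same curve in a window are within distance $7$. If $i$ is not good, then $L_i$ and $L_{i+1}$ therefore lie in the interior of one cell. In particular, $1$ and $r-1$ are good. Their seeds also supply the first and the last arc.

It remains to bridge a maximal run $i,\dots,j$ of indices that are not good. The windows $L_i,\dots,L_{j+1}$ lie in one cell. The first contains the seed $z_{i-1}$, and the last contains the seed $z_{j+1}$. Hence $c(L_i)$ and $c(L_{j+1})$ are nodes, and each has a coordinate within distance $17$ of an end of its edge. By Lemma 4, an arc of the second kind joins them. ∎

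### 3.4 Classes without portals

If a class of cost at most $1$ has no portal, then both lifted curves have diameter at most $7$, by (1). We therefore run this part only if all edges have length at most $7$. There are then $O(N/\varepsilon)$ samples.

Let $\mathcal R$ be the set of red halves that split $\tilde R$, and $\mathcal B$ the set of blue halves that split $\tilde B$. Both have size $O(N/\varepsilon^2)$. Each is determined, relative to its own curve, independently of the class. We add two ingredients.

**Crossing walls.** Suppose a wall from $\mathcal R$ and a wall from $\mathcal B$ project to intersecting chords. There is one class in which the two walls intersect. We add $(1,1)$ in this class as a seed. This gives $O(N^2/\varepsilon^4)$ further seeds.

**Anchors.** On each wall from $\mathcal R$, choose a point where $\tilde R$ meets it. Place *red anchors* on the wall at spacing $\varepsilon$, up to distance $12$ from that point. The point $\tilde R(1)$ is a red anchor as well. Define *blue anchors* symmetrically. There are $O(N/\varepsilon^3)$ anchors.

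For a red anchor $a$ and a blue anchor $b$, let $d_P(a,b)$ be the shortest-path distance in $P$ between their projections. Put
$$\Psi_{ab}(x,y)=F(\tilde R(x),a)+d_P(a,b)+G(b,\tilde B(y)).$$
Joining the anchors by a shortest path defines a class. In that class, $D\le1+O(\varepsilon)$ wherever $\Psi_{ab}\le1+O(\varepsilon)$.

**Lemma 8.** *There is a value $\lambda'=1+O(\varepsilon)$ with the following property. If a class of cost at most $1$ has no portal, then either a wall from $\mathcal R$ meets a wall from $\mathcal B$, or some $\Psi_{ab}$ is at most $\lambda'$ on the witness.*

*Proof.* Let $\gamma$ be the geodesic from $\tilde R(1)$ to $\tilde B(1)$. Membership in a half changes at most once along $\gamma$. Let $a$ be the last point where membership in a half of $\mathcal R$ changes, or $\tilde R(1)$ if there is none. Let $b$ be the first such point for $\mathcal B$, or $\tilde B(1)$ if there is none.

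Suppose $b$ comes strictly before $a$. Let $H\in\mathcal B$ be the half that defines $b$, and let $w$ be the wall that defines $a$. Since there is no portal, all of $\tilde R$ is on the same side of $H$ as $\tilde R(1)$. The point $a$ is on the other side. The wall $w$ contains $a$ and a point of $\tilde R$. It is thus split by $H$, and meets the wall of $H$.

Suppose instead that $a$ is not after $b$. There are points of $\gamma$ arbitrarily close to $a$ that no half of $\mathcal R$ separates from $\tilde B(1)$. For such a point $a'$, the difference $F(\tilde R(x),a')-F(x,1)$ does not depend on $x$. By Lemma 2, and by symmetry,
$$d(\tilde R(x),a)=D(x,1)-D(1,1)+d(\tilde R(1),a)\pm O(\varepsilon),$$
$$d(b,\tilde B(y))=D(1,y)-D(1,1)+d(b,\tilde B(1))\pm O(\varepsilon).$$
The points $a$ and $b$ lie on $\gamma$ in this order. Adding the two equations and applying Lemma 3 gives
$$d(\tilde R(x),a)+d(a,b)+d(b,\tilde B(y))=D(x,1)+D(1,y)-D(1,1)\pm O(\varepsilon)=D(x,y)\pm O(\varepsilon).$$
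Both $a$ and $b$ are within distance $\varepsilon$ of anchors of the right color. Since $d_P\le d$, these anchors satisfy the claim. ∎

We also accept if, for some pair of anchors, a monotone grid path from $(1,1)$ to $(n,m)$ has $\Psi_{ab}\le\lambda'$. We test this as follows.

A shortest path map in $P$ takes $O(k\log k)$ time to build and answers distance queries from its source in $O(\log k)$ time [14]. One map per anchor gives all values $d_P(a,b)$.

For each anchor, evaluate its function at all samples of its curve, and discard the anchor if a value exceeds $\lambda'$. Otherwise the function takes $O(1/\kappa)$ values. Fix a minimizer. From each end of the curve to that minimizer, record the successive strict minima and the maxima between them.

For a pair of anchors, these lists let us run the descents from both corners to the pair of minimizers in $O(1/\kappa)$ time. If a suitable path exists, both descents succeed. This is the proof of Lemma 6, with $F=G=\Psi_{ab}$ and $\lambda_0=\lambda=\lambda'$.

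Lemmas 7 and 8, with $\varepsilon$ rescaled by a constant, give the decision algorithm.

**Theorem 9.** *For $\delta>0$, there is an algorithm that accepts if $\delta^*\le\delta$ and rejects if $\delta^*>(1+\varepsilon)\delta$. It runs in $N^2(\varepsilon^{-1}\log N)^{O(1)}$ time.*

### 3.5 The approximate optimization algorithm

As in [10], we search among approximations of the critical values. Let $\mathcal D$ contain the Euclidean distances from every input vertex to every input vertex and edge, including those of $P$. It has $O(N^2)$ elements.

**Lemma 10.** *There is a value $\rho\in\mathcal D$ with $\rho/2\le\delta^*\le O(N^2)\rho$.*

*Proof.* By Corollary 15, some optimal class contains a leash with $O(k)$ segments. An optimal matching in this class passes through a monotone sequence of cells, in which consecutive cells share a side. Each shared side assigns a vertex $v$ of one lifted curve to an edge $e$ of the other. Let $z_v$ be the point of $e$ closest to $v$. Call two vertices assigned to $e$ *inverted* if their closest points occur on $e$ in the opposite order.

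Let $\mu$ be the maximum of $D(1,1)$, $D(n,m)$, the distances $d(v,z_v)$, and the distances between inverted vertices.

The points of $e$ within distance $\delta^*$ of $v$ form an interval. It contains $z_v$ and the point matched to $v$. For inverted vertices, these intervals intersect. Hence $\mu\le2\delta^*$.

Conversely, match each $v$ to the furthest point along $e$ among $z_v$ and the closest points of the earlier vertices assigned to $e$. This is monotone, and all matched distances are at most $2\mu$. Convexity in the cells gives $\delta^*\le2\mu$.

The value $\mu$ is the length of a geodesic from a vertex to another vertex, or to the closest point on an edge. Its ends are also joined by a path of $O(N)$ segments, which meets $O(N^2)$ triangles of a lifted triangulation of $P$. The geodesic stays in these triangles. Split it at every vertex of $\tilde P$ on it. This gives $O(N^2)$ segments whose lengths belong to $\mathcal D$. Take $\rho$ to be the largest. ∎

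*Proof of Theorem 1.* For each positive $\rho\in\mathcal D$, list a geometric progression of ratio $1+\varepsilon$ that covers $[\rho/10,O(N^2)\rho]$. Sort all the values. If Theorem 9 accepts the smallest one, then $\delta^*=0$ by Lemma 10.

Otherwise, binary search finds consecutive values $v<v'$ such that $v$ is rejected and $v'$ is accepted. Then $v<\delta^*\le(1+\varepsilon)v'$. Some listed value lies in $[\delta^*,(1+\varepsilon)\delta^*]$, so $v'\le(1+\varepsilon)\delta^*$. Return $(1+\varepsilon)v'$, and rescale $\varepsilon$. ∎

## 4 Queries in the universal cover

We cannot afford linear preprocessing time for each class. All preprocessing in this section is shared between the classes.

### 4.1 Evaluating distances

**Lemma 11.** *After preprocessing in time $N^2$ times a small factor, the following operations take small time. The points $a,b$ may lie on the lifted curves or on walls that meet them.*

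1. *Compare two stored classes in a fixed total order.*
2. *Evaluate $F(a,b)$ and $G(a,b)$.*
3. *If $d(a,b)=O(1)$, list the halves that split $\{a,b\}$. Each has a name, relative to its own curve, that is independent of the class. Names can be compared in small time.*

*Proof.* Fix a direction $u$. A point of $T_u$ corresponds to a path in $\Gamma_u$ that starts at the image of $R(1)$ and is *reduced*, meaning that it does not backtrack.

A segment in $P$ projects to a path with $O(k)$ edges. We store the subtree of $T_u$ traced by $\tilde R$, and the subtree traced by one lift of $B$. We also store the projection to $\Gamma_u$ of every trapezoid of every direction. A trapezoid is convex, so its projection is a single path with $O(k)$ edges. These trees and paths have total size $O(hN^2)$. Label their edges by directed edges of $\Gamma_u$.

Call a subpath of a stored tree or path a *piece*. Every chord lies in a closed trapezoid, so it projects to a piece. Each class and point in the statement is thus described by $O(1)$ pieces.

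Store depths and jump pointers. Using the doubling method of Karp, Miller and Rosenberg [18], name all upward and downward paths with $2^j$ edges, so that equal label sequences get equal names. We can then find the longest common prefix of two pieces in polylogarithmic time. Consequently, we can reduce a concatenation of $O(1)$ pieces, compare two reduced concatenations, and locate the point at a given distance along one, all in polylogarithmic time.

Two paths from $R(1)$ to $B(1)$ define the same class exactly when their reduced projections agree. This gives (1). The formula in the proof of Lemma 2 gives (2). For (3), locate the points at depths divisible by $\varepsilon$ on the tree path between $a$ and $b$. Name each by its reduced path from the root. For blue halves, use $B(1)$ as the root. Repeat all of this for the $h$ directions. ∎

### 4.2 Exit queries

For a dyadic interval $I$ of edge indices, the *block* of $I$ consists of the samples $x$ of $R$ with $\lfloor x\rfloor\in I$. A *block query* gives a point $z=\tilde B(y)$ in some class. It returns the minimum and maximum of $F(\tilde R(x),z)$ over the block, or reports that the maximum exceeds $4$.

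**Lemma 12.** *Block queries take small time each, plus a total of $N^2$ times a small factor over all queries and classes.*

*Proof.* Let $a$ be the point of $\tilde R$ at the first sample of the block. If $F(a,z)>4$, or if the block has an edge longer than $10$, then the maximum exceeds $4$.

Otherwise $z$ lies in the ball $K$ of radius $5$ around $a$. The set $\mathcal H_I$ of red halves that split the block has size $O(|I|h/\varepsilon)$, and we store it in a dictionary. The *signature* of $z$ is the set of halves in $\mathcal H_I$ that split $\{a,z\}$. By Lemma 11, it has small size and takes small time to compute.

The signature determines $F(\tilde R(x),z)-F(a,z)$ for every $x$ in the block. When a signature occurs for the first time, we evaluate this difference at all $O(|I|/\varepsilon)$ samples and store its minimum and maximum. Later queries with the same signature use the stored values, whatever their class.

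It remains to count signatures. Insert the halves of $\mathcal H_I$ one at a time, maintaining the partition of $K$ by membership. All parts are convex, by Lemma 2. A new half can therefore split only those parts that meet its wall. The wall meets $K$ in a segment of length at most $10$, which is split by $O(h/\varepsilon)$ halves. Hence each insertion adds $O(h/\varepsilon)$ parts.

There are thus $O(|I|h^2/\varepsilon^2)$ signatures. Their evaluation takes $|I|^2$ times a small factor. The sum of $|I|^2$ over all dyadic intervals is $O(N^2)$. ∎

**Theorem 13.** *Any sequence of $q$ exit queries takes $(N^2+q)(\varepsilon^{-1}\log N)^{O(1)}$ time.*

*Proof.* Scan the samples on the current edge. After $O(1/\varepsilon)$ samples, either the edge ends or $F$ exceeds $4$. If no exit was found, use $O(\log N)$ block queries to locate the next edge with a value outside $J$. Scan that edge in the same way. The other three search directions are symmetric. ∎

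## 5 Conclusion

For fixed $\varepsilon$, holes increase the known time needed to approximate the Fréchet distance within $1+\varepsilon$ by only polylogarithmic factors. We have not optimized the powers of $1/\varepsilon$ and $\log N$, and they are large. The exact complexity of the homotopic Fréchet distance in the plane remains open, with an exponent between $2$ (conditionally) and $7$.

On curved surfaces, our hardness result concerns only the discrete version. The reduction fails if a walker may pause in the middle of an edge, and we leave that version open.

## A An exact algorithm

A geodesic *bends* at a vertex $v$ of $\tilde P$ if the angle between its two directions at $v$, measured inside $\tilde P$, exceeds $\pi$. The direction at $v$ of the geodesic to a point $z\ne v$ is continuous in $z$. Bending at $v$ is therefore an open condition on the endpoints. Two points *see* each other if their geodesic has no bend.

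The next lemma is a form of the distinction between straight and pinned leashes in [6].

**Lemma 14.** *Suppose no point of $\tilde R$ sees a point of $\tilde B$. Then there are vertices $p$ and $q$, possibly equal and seen from $\tilde R$ and $\tilde B$ respectively, such that every geodesic from $\tilde R$ to $\tilde B$ passes through $p$ and then $q$.*

*Proof.* Fix $z\in\tilde B$. On the geodesic from $\tilde R(1)$ to $z$, let $p$ be the last bend that is seen from some point of $\tilde R$. Let $s$ be the next bend, or $z$ if there is none. The curve $\tilde R$ does not see $s$, so it avoids $p$.

Consider the angle at $p$ between the directions to $\tilde R(x)$ and to $s$. It exceeds $\pi$ at $x=1$. Suppose it first equals $\pi$ at some $x$. It is not locally constant there, so the geodesic from $\tilde R(x)$ to $p$ has no bend. Then $\tilde R(x)$ sees $s$, a contradiction. Thus every geodesic from $\tilde R$ to $z$ bends at $p$.

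Only one vertex seen from $\tilde R$ can have this property, since the earlier of two such vertices would hide the later. By compactness of $\tilde R$, the property persists when $z$ moves slightly. Hence $p$ is locally constant in $z$, and so constant on $\tilde B$.

Define $q$ symmetrically. By continuity, $p$ and $q$ occur in the same order on all the geodesics. If $q$ came strictly first, then $p$ would hide it from $\tilde B$. ∎

Replacing the common part between $p$ and $q$ by a shortest path in $P$ does not increase the cost. Only finitely many classes contain a leash with a given number of segments, so we obtain the following.

**Corollary 15.** *There is an optimal class that contains a leash with $O(k)$ segments.*

**Theorem 16.** *We can compute $\delta^*$ exactly in $O(N^7\log N)$ time.*

*Proof.* Chambers *et al.* [6] list the $O(N^4)$ classes that contain a straight leash, and compute the cost of each in $O(N^3\log N)$ time. It remains to treat the classes of Lemma 14.

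Fix an edge of $R$ and a vertex $v$ of $P$. As a point moves along the edge, the lift of $v$ that it sees can change, appear or disappear only on a line through $v$ and another vertex. Hence $\tilde R$ sees $O(N^3)$ lifted vertices $p$.

For each of them, $f_p(x)=d(\tilde R(x),p)$ is convex on every edge. The funnel algorithm [13] finds its endpoint values and its minimum on an edge in $O(N^2)$ time. This takes $O(N^6)$ time in total. Define and compute $g_q$ in the same way for $B$.

For each of the $O(N^6)$ pairs $(p,q)$, compute
$$d_P(p,q)+\min_{\text{matchings}}\ \max_t\ \bigl(f_p(x(t))+g_q(y(t))\bigr).$$
The first term comes from a table of shortest-path distances between the vertices of $P$. The second is the Fréchet distance between the separated one-dimensional curves $-f_p$ and $g_q$. These have $O(N)$ vertices after reparameterization, and their distance can be computed in linear time [15, Appendix B].

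Each computed value is the cost of a leash map. By Lemma 14, each class without a straight leash costs at least one of these values. The minimum over both kinds of candidates is therefore $\delta^*$. ∎

## B The discrete distance on a polyhedral disk

A *polyhedral disk* is a topological disk glued from flat convex polygons. Every edge of an input curve is a segment in one of these polygons. The *discrete* homotopic Fréchet distance allows only matchings that move linearly from $(i,j)$ to $(i+1,j)$, $(i,j+1)$ or $(i+1,j+1)$. The leash still moves continuously.

**Theorem 17.** *Computing the discrete homotopic Fréchet distance on a polyhedral disk is strongly NP-hard, even for simple disjoint curves.*

*Proof.* Take a CNF formula with variables $1,\dots,\nu$ and clauses $1,\dots,c$. Put $\gamma=\nu+2$ and $\ell_j=\gamma(c-j+2)$.

*The base graph.* Take a ladder with unit rungs $e_0,\dots,e_\nu$. Between the upper ends of $e_{i-1}$ and $e_i$, draw parallel edges $t_{i,1},\dots,t_{i,c}$, numbered outwards. Between the lower ends, draw $f_{i,1},\dots,f_{i,c}$ in the same way.

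The edge $t_{i,j}$ has length $\ell_j-\gamma$ if variable $i$ occurs positively in clause $j$, and length $\ell_j$ otherwise. The edge $f_{i,j}$ is defined in the same way for negative occurrences. Lengths are non-increasing in $j$. The face between $e_{i-1}$ and $e_i$ is *central*. A face between parallel edges $j$ and $j+1$ has *level $j$*.

*The surface.* Let $M$ be the total edge length, and put
$$H=30cM,\qquad s_j=H+20jM,\qquad \delta=2H.$$
Fill each bounded face by a *tower*. This is a cylinder of rectangles over the boundary of the face, closed by a *cap* of isosceles triangles with legs of length $M$. Central towers have height $H$, and towers of level $j$ have height $(s_j+M)/2$. The two rectangles over an inner rung form one flat face. Attach a $1\times\delta$ strip to the outer side of $e_0$. The result is a disk, and all lengths are polynomially bounded.

*The curves.* The curve $R$ starts on the rim of the first central tower, above the midpoint of $e_0$. It crosses each central cap through its apex. It moves from one rim to the next along a single segment through the midpoint of the rung between them. Finally it descends to the midpoint of $e_\nu$.

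The curve $B$ zigzags across the strip, monotonically in the direction of its width. Its vertices have distances $\delta-a$ from $e_0$, for
$$a=H+1,\quad s_1,\quad \nu\ell_1-1,\quad s_2,\quad \nu\ell_2-1,\quad\dots,\quad s_c,\quad \nu\ell_c-1.$$
We call the vertex with $a=\nu\ell_j-1$ *check $j$*.

*A satisfying assignment gives cost at most $\delta$.* First move $B$ to $s_1$, then traverse all of $R$. The leash runs down the strip, along the base graph, and up to the walker. While the walker is at the apex of central tower $i$, slide the climbing part of the leash around the tower. Lay it along $t_{i,1}$ if variable $i$ is true, and along $f_{i,1}$ otherwise. The part outside the strip has length at most $H+2M$.

At check $j$, the leash uses the edges with index $j$ on the chosen sides. One of them has length $\ell_j-\gamma$. Including the rungs, the part in the base graph has length at most $\nu\ell_j-2$. The sideways displacement in the strip adds at most $1/2$, so the leash has length at most $\delta$.

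While $B$ is at $s_{j+1}$, move the leash over the towers of level $j$ on the chosen sides, one at a time. This needs length at most $s_j+5M<s_{j+1}-1$ outside the strip.

*Cost at most $\delta$ gives a satisfying assignment.* Every vertex of $R$ except the last has distance at least $H$ from the base graph. Hence $R$ has finished when $B$ reaches check $1$.

Close each leash to a loop by following $R$ backwards, descending to the midpoint of $e_0$, and returning through the strip. The *parity* of a point is the winding number of this loop around it, modulo $2$. For a point off the closing path, it changes only when the leash passes over the point.

The initial leash spends at least $\delta-H-1$ in the strip and at least $H$ on its final climb. The part in between has length at most $1$. It thus misses the non-central caps, as well as the midpoints of the edges with index at least $2$ and the vertical segments above them. These connect every non-central cap to the boundary of the disk. So all non-central caps start with parity $0$.

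Up to check $j$, the leash cannot reach a cap of level $j$ or higher, since going up and down takes at least $s_j+M$. These caps keep parity $0$.

From check $1$ onwards, the leash cannot reach a central cap. The curve $R$ divides each central cap into two parts, whose parities are now opposite and constant. Set variable $i$ to true if the part on the side of the edges $t_{i,j}$ has parity $1$.

At check $j$, the leash avoids all caps. Project it vertically to the base graph. This does not increase its length or change the parities of the caps. On the chosen side of variable $i$, the parity changes from $1$ at the central face to $0$ at level $j$, or at the outer face if $j=c$. The projection therefore covers an edge with index at most $j$ on that side.

If clause $j$ is false, each of these $\nu$ edges has length at least $\ell_j$. The leash then has length at least $\delta+1$, a contradiction. ∎
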